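\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\lcm{\mathrm{lcm}}
\def\GL{\mathrm{GL}}
\def\Ker{\mathrm{Ker}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\A{\mathcal{A}}
\def\ii{\mathrm{i}}


\begin{document}

\title[Crystallographic groups from winding numbers]{Crystallographic quotients of complex braid groups from winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marin's theorem that the quotient of a complex braid group by the commutator subgroup of its pure braid group is a crystallographic group without elements of order $2$. We also prove his characterization of the freely regular numbers without the Shephard-Todd classification.
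\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the paper \cite{MARIN}, Marin attaches a crystallographic group to every finite complex reflection group $W$. Let $B$ and $P$ be the braid group and the pure braid group of $W$, and $N$ the number of reflecting hyperplanes. His main result (theorems 2.1 and 2.5 there) says that $B/(P,P)$ is crystallographic, of dimension $N$ and holonomy group $W/Z(W)$, and that it has no element of order $2$. The $2$-subgroups of $W/Z(W)$ then give rise to compact flat manifolds. The case of the symmetric group is due to Gon\c calves, Guaschi and Ocampo \cite{GGO}.

The two halves of this result are proved separately in \cite{MARIN}, each after a reduction to irreducible groups. For the first one, the translation subgroup is computed from a presentation, and the algebraic characterization of crystallographic groups is applied. For the second one, the base point is moved, a particular lift of a given involution is built, its square is computed, and all other lifts are compared with it. Beck and Marin later deduced the second half from a splitting criterion (\cite{BECKMARIN}, theorem 2 and corollary 4). That criterion rests on Shapiro's lemma and on Beck's computation \cite{BECK} of the class of the extension in $H^2(W,P^{ab})$.

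Here both halves come from one observation. A braid turns by some angle around each reflecting hyperplane, and these $N$ angles are the translation part of an action of $B/(P,P)$ on $\R^N$ by isometries. If the image of the braid in $W$ multiplies the equation of a hyperplane by a scalar other than $1$, then the corresponding angle is not zero, and the braid shifts one coordinate of $\R^N$. This shows that the action is faithful, so that the group is crystallographic by definition. It also shows that every lift of an involution has infinite order. The argument, given in section \ref{sect:main}, needs no case reduction, no special lift and no group cohomology. Its only inputs are the two standard facts that yield the exact sequence $1 \to \Z^N \to B/(P,P) \to W \to 1$.

The ingredients have a history. The angles are the real parts of the logarithmic integrals from which Marin builds monodromy representations in \cite{ARREFL}, \S 5. The congruence behind our lemma \ref{lem:shift} is lemma 5.4 there, and it reappears in \cite{BECK}, \S 2.2. For real $W$, a combinatorial counterpart of the angles is used by Digne \cite{DIGNE}. For the usual braid group, our action is the affine model that Ocampo defines on the Artin generators in \cite{OCAMPO}, \S 2.2; see also \cite{BGM} for another approach to torsion in that case. Finally, both \cite{MARIN} and \cite{BECKMARIN} use that an involution acts by $-1$ on the line orthogonal to some reflecting hyperplane. What we add is the use of the angles to define the isometric action for arbitrary $W$, and the direct deduction of the whole theorem from that action.

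In section \ref{sect:torsion}, which is not needed for the main result, we recover the criterion of Beck and Marin from the same action. We then prove the remaining theorem of \cite{MARIN} (theorem 3.6), which says that a regular number is freely regular exactly when it is coprime to an integer $\kappa(W)$. One implication is checked there case by case, partly by computer, and a proof avoiding the Shephard-Todd classification is asked for. We give one; we are not aware of an earlier one.

\section{Main construction}
\label{sect:main}

\subsection{Reminder on crystallographic groups}
\label{sect:reminder}

A crystallographic group of dimension $N$ is a discrete cocompact subgroup of the isometry group $\R^N \rtimes O_N(\R)$, and a Bieberbach group is a torsion-free one (see \cite{DEKIMPE}). Its holonomy group is the group of the linear parts of its elements, that is, its quotient by its subgroup of translations.

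A group of isometries which contains the translation group $\Z^N$ with finite index is crystallographic. Indeed, it is cocompact because $\Z^N$ is, and it is discrete because it is a finite union of cosets of this closed discrete subgroup. Its translations form a torsion-free abelian group containing $\Z^N$ with finite index, hence a group isomorphic to $\Z^N$.

\subsection{Complex braid groups and winding numbers}

Let $V = \C^n$, and let $W < \GL(V)$ be a finite group generated by (pseudo-)reflections. We fix a $W$-invariant hermitian product $(\ |\ )$, linear in the first variable. Let $\A$ be the set of reflecting hyperplanes, $N = |\A|$, and $X = V \setminus \bigcup \A$. For $H \in \A$ we choose a linear form $\varphi_H$ with kernel $H$. An element $w$ of the stabilizer $N(H)$ of $H$ acts on the line $H^{\perp}$ by a root of unity $\chi_H(w)$, and $\varphi_H \circ w = \chi_H(w)\varphi_H$.

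An element $w$ stabilizes $H$ if and only if it commutes with a given reflection $s$ of hyperplane $H$, because $H$ and $H^{\perp}$ are the eigenspaces of $s$. So the kernel of the action of $W$ on $\A$ is $Z(W)$. We let $W$ act on the Euclidean space $\R^{\A}$ by $(w.y)_H = y_{w^{-1}(H)}$.

The first standard fact is due to Steinberg (\cite{STEINBERG}, corollary 1.6).
\begin{enumerate}
\item[(A)] The group $W$ acts freely on $X$.
\end{enumerate}
Fix $x_0 \in X$, and let $P = \pi_1(X)$ and $B = \pi_1(X/W)$ be based at $x_0$ and at its image. By (A), an element $b \in B$ is the homotopy class of a path $\gamma$ in $X$ from $x_0$ to $w x_0$, for a unique $w = p(b) \in W$. If $\gamma'$ represents $b'$, then $\gamma$ followed by $w\gamma'$ represents $bb'$. The morphism $p : B \to W$ is onto, with kernel $P$.

For a path $\gamma$ in $X$, let $2\pi\theta_H(\gamma)$ be the total variation of a continuous argument of $\varphi_H$ along $\gamma$. The vector $\theta(\gamma) = (\theta_H(\gamma))_H \in \R^{\A}$ depends only on the homotopy class of $\gamma$ with fixed endpoints, and it is additive under concatenation. It does not depend on the choice of the forms $\varphi_H$. Since $\varphi_H \circ w$ has kernel $w^{-1}(H)$, it follows that $\theta(w\gamma) = w.\theta(\gamma)$. We thus have a map $\theta : B \to \R^{\A}$ such that
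$$
\theta(bb') = \theta(b) + p(b).\theta(b').
$$
This identity says that $B$ acts on $\R^{\A}$ by the isometries
$$
\rho(b) : y \longmapsto p(b).y + \theta(b).
$$
The second standard fact is the description of the first homology group of a hyperplane complement by winding numbers (\cite{BMR}, proposition 2.2).
\begin{enumerate}
\item[(B)] The restriction of $\theta$ to $P$ induces an isomorphism from $P^{ab} = P/(P,P)$ onto $\Z^{\A}$.
\end{enumerate}
So $\rho$ and $p$ factor through $\Gamma = B/(P,P)$, and $\rho$ identifies $P^{ab}$ with the translation group $\Z^{\A}$. We keep the notations $\rho, p, \theta$ for the maps defined on $\Gamma$.

\begin{lemma} \label{lem:shift}
Let $b \in \Gamma$ and $w = p(b)$. If $\varphi_H \circ w = \lambda \varphi_H$ for some $H \in \A$ and some $\lambda \neq 1$, then $\rho(b)$ has infinite order.
\end{lemma}
\begin{proof}
Since $w(H) = H$, the isometry $\rho(b)$ adds the constant $\theta_H(b)$ to the coordinate $y_H$. Along a path representing $b$, the form $\varphi_H$ goes from $\varphi_H(x_0)$ to $\lambda\varphi_H(x_0)$, and $|\lambda| = 1$. Hence $\exp(2\pi\ii\,\theta_H(b)) = \lambda$, and this constant is not zero.
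\end{proof}

To state the theorem in full, we recall the subgroup $Z_0(B)$ of \cite{MARIN}. Write $W = W_1 \times \dots \times W_r$ and $V = V^W \oplus V_1 \oplus \dots \oplus V_r$, where $W_k$ acts irreducibly on $V_k$ and trivially on the other summands. By Schur's lemma, $Z(W_k)$ is generated by a scalar $\exp(2\pi\ii/q_k)$ acting on $V_k$. Multiplying the $V_k$-component of $x_0$ by $\exp(2\pi\ii t/q_k)$, for $0 \leq t \leq 1$, defines an element $\mathbf{z}_k \in B$. Then $Z_0(B)$ is the subgroup generated by $\mathbf{z}_1,\dots,\mathbf{z}_r$, and by construction $p(Z_0(B)) = Z(W)$.

\begin{theorem} \label{thm:cryst}
Let $W$ be any complex reflection group. Then $\rho$ identifies $B/(P,P)$ with a crystallographic group of dimension $N = |\A|$ and holonomy group $W/Z(W)$. Its subgroup of translations $P_0$ is the kernel of the projection onto $W/Z(W)$. It is generated by $P^{ab}$ and the image of $Z_0(B)$, and it is isomorphic to $\Z^N$.
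\end{theorem}
\begin{proof}
Assume that $\rho(b)$ is the identity, and let $w = p(b)$. Then $w$ stabilizes every $H \in \A$, and $\chi_H(w) = 1$ by lemma \ref{lem:shift}. So $w$ is the identity on the sum of the lines $H^{\perp}$. Being a product of reflections, it is also the identity on the orthogonal complement $\bigcap \A$ of this sum. Hence $w = 1$, and $b = 1$ by (B).

Thus $\Gamma$ is a group of isometries of $\R^{\A}$ containing $\Z^{\A}$ with index $|W|$. By section \ref{sect:reminder} it is crystallographic, and $P_0 \simeq \Z^N$. The linear part of $\rho(b)$ is trivial exactly when $p(b) \in Z(W)$. So the holonomy group is $W/Z(W)$, and $P_0 = p^{-1}(Z(W))$. The latter is generated by $\Ker\, p = P^{ab}$ and the image of $Z_0(B)$, since $p(Z_0(B)) = Z(W)$.
\end{proof}

\subsection{Involutions and Bieberbach subgroups}

\begin{theorem} \label{thm:two}
Let $W$ be any complex reflection group. Then no element of $B/(P,P)$ has order $2$.
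\end{theorem}
\begin{proof}
Assume that $b \in \Gamma$ has order $2$. Since $P^{ab}$ is torsion-free, $w = p(b)$ has order $2$. For every $v \in V$ the vector $v + wv$ is fixed by $w$, so it lies outside $X$ by (A). Hence the polynomial $\prod_{H \in \A} (\varphi_H + \varphi_H \circ w)$ is zero, and so is one of its factors. This means that $\varphi_H \circ w = -\varphi_H$ for some $H$, and $b$ has infinite order by lemma \ref{lem:shift}, a contradiction.
\end{proof}

As in \cite{GGO} and \cite{MARIN}, flat manifolds follow.

\begin{corollary}
Let $G$ be a subgroup of $W$ whose image $\bar{G}$ in $W/Z(W)$ is a $2$-group. Then $p^{-1}(G) \subset \Gamma$ is a Bieberbach group of dimension $N$ and holonomy group $\bar{G}$.
\end{corollary}
\begin{proof}
This group contains $\Z^{\A}$ with finite index, and its linear parts form $\bar{G}$. If one of its elements $b$ has finite order, then the translation $b^{|\bar{G}|}$ is trivial. So the order of $b$ is a power of $2$, and $b = 1$ by theorem \ref{thm:two}.
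\end{proof}

\section{Remaining torsion inside $B/(P,P)$}
\label{sect:torsion}

\subsection{Finite subgroups}

Since $P^{ab}$ is torsion-free, $p$ is injective on every finite subgroup of $\Gamma$. The subgroups of $W$ obtained in this way are determined in \cite{BECKMARIN}, theorem 2. With the action $\rho$, the proof comes down to writing a fixed point.

\begin{proposition}[Beck-Marin] \label{prop:lift}
A subgroup $G$ of $W$ is the image of a finite subgroup of $\Gamma$ if and only if $\chi_H$ is trivial on $G \cap N(H)$ for every $H \in \A$.
\end{proposition}
\begin{proof}
The condition is necessary by lemma \ref{lem:shift}. If it holds, we can choose nonzero vectors $r_H \in H^{\perp}$ such that $g r_H = r_{g(H)}$ for all $g \in G$, by choosing one for each $G$-orbit and moving it by $G$. Take $\varphi_H = (\,\cdot\,|r_H)$, so that $\varphi_H(g x_0) = \varphi_{g^{-1}(H)}(x_0)$ for $g \in G$. Choose $a \in \R^{\A}$ such that $-2\pi a_H$ is an argument of $\varphi_H(x_0)$ for each $H$.

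If $p(b) = g \in G$, then $\theta_H(b) \equiv a_H - a_{g^{-1}(H)}$ modulo $\Z$, that is, $\rho(b)(a) \in a + \Z^{\A}$. By (B), exactly one lift of $g$ fixes $a$. So $p$ maps the stabilizer of $a$ in $p^{-1}(G)$ isomorphically onto $G$.
\end{proof}

\subsection{Freely regular numbers}

An element $w \in W$ is regular if it has an eigenvector $x \in X$. By (A), the order $d$ of $w$ is then the order of the corresponding eigenvalue, and $d$ is called a regular number. Following \cite{MARIN}, we call $d$ freely regular if $w$ can be chosen so that $\langle w \rangle$ acts freely on $\A$. The image of $\chi_H$ is the group of $f_H$-th roots of unity for some integer $f_H$, and one sets $\kappa(W) = \lcm\{ f_H \ ; \ H \in \A \}$.

The next lemma is a consequence of theorems 3.4 and 4.2 of Springer's paper \cite{SPRINGER}. We include a proof, which follows his invariant-theoretic method. It uses Chevalley's theorem that the algebra of $W$-invariant polynomials on $V$ is generated by $n$ homogeneous elements $F_1,\dots,F_n$ (see \cite{LEHRTAY}, chapter 3).

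\begin{lemma}[Springer] \label{lem:springer}
Let $u \in W$, $x \in X$ and $\xi \in \C^{\times}$ satisfy $ux = \xi x$, and let $E = \Ker(u - \xi)$. If $gv = \xi v$ for some $g \in W$ and $v \in V$, then the orbit $Wv$ meets $E$.
\end{lemma}
\begin{proof}
The fibres of $F = (F_1,\dots,F_n) : V \to \C^n$ are the $W$-orbits, since the invariants of a finite group separate its orbits. Let $L \subset \C^n$ be the linear subspace defined by the equations $\xi^{\deg F_i} t_i = t_i$. Then $F(z) \in L$ if and only if $F(\xi z) = F(z)$. Therefore $F^{-1}(L) = \bigcup_{h \in W} \Ker(h - \xi)$, and in particular $F(v) \in L$.

By (A), the point $x$ has an open neighbourhood $U$ which is disjoint from $hU$ for $h \neq 1$, and from $\Ker(h - \xi)$ for $h \neq u$. Then $F$ is injective on $U$, so $F(U)$ is open by invariance of domain. Hence $F(U \cap E) = F(U) \cap L$ is a nonempty open subset of $L$.

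If $Wv$ does not meet $E$, there is a linear form $\psi$ which vanishes on $E$ and at no point of the finite set $Wv$. The invariant $\prod_{h \in W} \psi \circ h$ equals $Q \circ F$ for some polynomial $Q$. It vanishes on $E$, so $Q$ vanishes on a nonempty open subset of $L$, hence on $L$. This gives $\prod_{h} \psi(hv) = Q(F(v)) = 0$, a contradiction.
\end{proof}

\begin{theorem} \label{thm:regular}
For a regular element $w$ of order $d$, the following are equivalent.
\begin{enumerate}
\item The group $\langle w \rangle$ acts freely on $\A$.
\item The integer $d$ is coprime to $\kappa(W)$.
\item The element $w$ is the image of an element of order $d$ of $B/(P,P)$.
\end{enumerate}
In particular, a regular number is freely regular if and only if it is coprime to $\kappa(W)$.
\end{theorem}
\begin{proof}
Let $wx = \zeta x$ with $x \in X$, so that $\zeta$ has order $d$. If $w^k \in N(H)$, then evaluating $\varphi_H \circ w^k = \chi_H(w^k)\varphi_H$ at $x$ gives $\chi_H(w^k) = \zeta^k$. So $\chi_H$ is injective on $\langle w \rangle \cap N(H)$. By proposition \ref{prop:lift}, (1) and (3) are therefore equivalent. Moreover the order of $\langle w \rangle \cap N(H)$ divides both $d$ and $f_H$, so (2) implies (1).

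Assume now that (2) fails, so that $m = \gcd(d,f_H) > 1$ for some $H$. Set $u = w^{d/m} \neq 1$ and $\xi = \zeta^{d/m}$, so that $ux = \xi x$. Since $\xi^{f_H} = 1$, there is $g \in N(H)$ with $\chi_H(g) = \xi$. In other words $gv = \xi v$, where $v$ spans $H^{\perp}$. By lemma \ref{lem:springer}, $hv$ is an eigenvector of $u$ for some $h \in W$. Then $u$ stabilizes the hyperplane $(hv)^{\perp} = h(H) \in \A$, and (1) fails.
\end{proof}

The implication $(2) \Rightarrow (1)$ is proved in \cite{MARIN} by essentially the same argument, attributed there to Kostant. The equivalence of (1) and (3) corresponds to propositions 3.1 and 3.2 of that paper. The implication $(1) \Rightarrow (2)$ is the one for which the classification was used.

\begin{thebibliography}{00}
\bibitem{BECK} V. Beck, {\it Abelianization of subgroups of reflection groups and their braid groups: an application to cohomology}, Manuscripta Math. {\bf 136} (2011), 273--293; arXiv:1003.0719.
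\bibitem{BECKMARIN} V. Beck, I. Marin, {\it Torsion subgroups of quasi-abelianized braid groups}, J. Algebra {\bf 558} (2020), 3--23; arXiv:1709.01853.
\bibitem{BGM} P. Bellingeri, J. Guaschi, S. Makri, {\it Unrestricted virtual braids and crystallographic braid groups}, arXiv:2202.13792.
\bibitem{BMR} M. Brou\'e, G. Malle, R. Rouquier, {\it Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. {\bf 500} (1998), 127--190.
\bibitem{DEKIMPE} K. Dekimpe, {\it Almost-Bieberbach groups: affine and polynomial structures}, Lecture Notes in Math. 1639, Springer, 1996.
\bibitem{DIGNE} F. Digne, {\it Pr\'esentation des groupes de tresses pures et de certaines de leurs extensions}, preprint 1999, arXiv:1511.08731.
\bibitem{GGO} D.L. Gon\c calves, J. Guaschi, O. Ocampo, {\it A quotient of the Artin braid groups related to crystallographic groups}, J. Algebra {\bf 474} (2017), 393--423; arXiv:1503.04527.
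\bibitem{LEHRTAY} G.I. Lehrer, D.E. Taylor, {\it Unitary reflection groups}, Cambridge University Press, 2009.
\bibitem{ARREFL} I. Marin, {\it Reflection groups acting on their hyperplanes}, J. Algebra {\bf 322} (2009), 2848--2860; arXiv:0809.0384.
\bibitem{MARIN} I. Marin, {\it Crystallographic groups and flat manifolds from complex reflection groups}, Geom. Dedicata {\bf 182} (2016), 233--247; arXiv:1509.06213.
\bibitem{OCAMPO} O. Ocampo, {\it Crystallographic quotients of Artin braid groups and torus bundles over flat $3$-manifolds}, preprint 2026, arXiv:2610.20478.
\bibitem{SPRINGER} T.A. Springer, {\it Regular elements of finite reflection groups}, Invent. Math. {\bf 25} (1974), 159--198.
\bibitem{STEINBERG} R. Steinberg, {\it Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. {\bf 112} (1964), 392--400.
\end{thebibliography}
\end{document}
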